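\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\PV}{\mathrm{P.V.}}

\begin{document}

\title[Singularities with bounded fractional mean curvature]{On singularities with bounded fractional mean curvature and the fattening of smooth closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $s<1$ sufficiently close to $1$, there is a smooth embedded closed curve in the plane whose evolution by fractional mean curvature becomes singular in finite time while the fractional mean curvature stays bounded. We also prove that the level set flow of this curve fattens right after the singular time. Neither phenomenon can occur for the classical curve shortening flow.
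\end{abstract}
\maketitle

\section{Introduction}

Since the fractional perimeter was introduced in~\cite{CRS}, much effort has gone into understanding which parts of the theory of minimal surfaces and of the mean curvature flow have a nonlocal counterpart. Given $s\in(0,1)$, the gradient flow of this functional moves the points $P$ of the boundary of a set $E_t\subset\R^n$ according to
\begin{equation}\label{flow}
\partial_tP\cdot\nu=-H_s(P,E_t),\qquad
H_s(P,E):=s(1-s)\,\PV\int_{\R^n}\frac{\chi_{\R^n\setminus E}(Q)-\chi_E(Q)}{|P-Q|^{n+s}}\,dQ,
\end{equation}
where $\nu$ is the outer normal.

Weak solutions of~\eqref{flow} are available for all times through the level set method, see~\cite{I,CS,CMP}. Smooth solutions were studied by S\'aez and Valdinoci~\cite{SV}, who obtained their uniqueness and the evolution equation of $H_s$, and their short time existence was proved in~\cite{JL1}. Convexity is preserved~\cite{CNR}, there are many homothetically shrinking solutions~\cite{CN1,CN2}, and thin necks can pinch even in the plane~\cite{CSV1}.

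This work deals with two basic questions about the first singular time. The first is the \emph{extension problem}: can a smooth compact solution be continued as long as $H_s$ is bounded? The estimates for star-shaped sets in~\cite[Section~7]{SV} are conditional on such a bound, and it is this bound that was obtained in~\cite{CSV2} for the volume preserving flow of convex sets, where it does lead to smoothness~\cite{JL2}. The second is the \emph{fattening problem}: does a smooth compact initial datum determine the evolution after the singular time? It is known from~\cite{CDNV} that certain singular data, such as the cross $\{|x_2|\le|x_1|\}$, do not.

For the classical flow the answers depend on the dimension. In the plane both are positive, since embedded closed curves stay smooth until they shrink to round points~\cite{GH,Gr}. For closed embedded surfaces in $\R^3$ the mean curvature blows up at the first singular time~\cite{LW}, while in dimension $8$ and higher Stolarski~\cite{St} showed that it stays bounded along some of the singular solutions of Vel\'azquez~\cite{V}. Fattening of smooth surfaces in $\R^3$ was observed numerically in~\cite{ACI}, and was proved for closed surfaces in~\cite{IW,LZ}.

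We show that, for the fractional flow, both answers are negative already for curves. Namely, there is $s_0<1$ such that for each $s\in(s_0,1)$ one can find a $C^\infty$ Jordan curve $\partial E_0\subset\R^2$ whose evolution is smooth on a finite interval $[0,T)$ and satisfies
$$
|H_s(P,E_t)|\le C|P|^{1/2}\ \text{ on }\partial E_t,\qquad\text{while}\qquad \max_{\partial E_t}|k|\ge \frac{c}{(T-t)^2},
$$
where $k$ is the classical curvature (see Theorem~\ref{T1}). At time $T$ the curve is a figure eight with its double point at the origin, and for $t$ slightly larger than $T$ its level set flow contains a disc of radius $c(t-T)^{1/(1+s)}$ (see Theorem~\ref{T2}).

The mechanism is the following. When $\e=1-s$ is small, the attraction between the two sides of a thin neck of half-width $y$ is balanced by their curvature if $y''=\e/y$. This is the planar version of the balance used by D\'avila, del Pino and Wei~\cite{DPW} to build nonlocal minimal surfaces. At distance $r$ from the center, the inclination $\theta$ of a balanced neck obeys approximately
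$$
\frac{d\theta}{d\log r}=2\e\cot 2\theta ,
$$
so it needs infinitely many scales to reach $\pi/4$. A neck that stays in balance while the surrounding curve pushes $\theta$ beyond $\pi/4$ must therefore collapse, and it can do so at bounded speed. The balance is unstable, but only in one direction, which we remove by tuning one parameter.

Shooting arguments of this kind are classical in the construction of singularities, see e.g.~\cite{V}. The idea of bounding the speed in a weighted norm by blow-up and Liouville theorems is also used in~\cite{St}. Our value of $s_0$ is not explicit, and some restriction on $s$ seems inherent to the mechanism: the cross is stable away from its vertex for $s$ close to~$1$, as pointed out in~\cite{CCS}, but not for $s$ close to~$0$, see~\cite{Ca}.

The paper is organized in the following way. Section~\ref{S2} collects general facts on evolving curves. In Section~\ref{S3} we study the model neck and define the initial data. Section~\ref{S4} shows that a weighted bound on $H_s$ determines the shape of the curve at every scale, and Section~\ref{S5} that this bound is preserved for one of our initial data. The singularity and the fattening are obtained in Sections~\ref{S6} and~\ref{S7}.

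\section{The flow of planar curves}\label{S2}

In this section we fix the notation and prove two auxiliary results. Throughout the paper $n=2$, $s\ge 9/10$, and
$$\e:=1-s,\qquad \sigma:=1+s,\qquad H:=\frac{H_s}{2s}.$$
We multiply time by a constant, so that the normal velocity of $\Gamma=\partial E_t$ is $-H$. By the divergence theorem,
\begin{equation}\label{H}
H(P)=\frac\e s\int_\Gamma\frac{(Q-P)\cdot\nu(Q)}{|Q-P|^{2+s}}\,dQ .
\end{equation}

\subsection{Evolution of the geometric quantities}
We parameterize $\Gamma$ clockwise by arclength, as $X(\xi,t)=(x,y)$, and we write
$$X_\xi=(\cos\theta,\sin\theta),\qquad \nu=(-\sin\theta,\cos\theta),\qquad k=\theta_\xi .$$
Notice that $k\le0$ for convex sets. If the point $X(0,t)$ moves in the normal direction, then
\begin{equation}\label{Xt}
X_t=-H\nu+bX_\xi,\qquad \theta_t=-H_\xi+bk,\qquad\text{where } b(\xi,t):=-\int_0^\xi Hk .
\end{equation}
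Let
$$
Jv(P):=\e\,\PV\int_\Gamma\frac{v(Q)-\nu(P)\cdot\nu(Q)\,v(P)}{|Q-P|^{2+s}}\,dQ .
$$
It is proved in~\cite[Section~4]{SV} that the derivative of $H$ along the normal trajectories is $JH$. The formula given there for the tangential derivative of $H$ reads, after an integration by parts,
\begin{equation}\label{Hxi}
H_\xi(P)=\e\,\PV\int_\Gamma\frac{X_\xi(P)\cdot\nu(Q)}{|Q-P|^{2+s}}\,dQ ,
\end{equation}
that is, $H_\xi X_\xi=J\nu$. Hence both $v=H$ and the components of $\nu$ solve
\begin{equation}\label{jac}
v_t=Jv+bv_\xi .
\end{equation}

The principal part of $J$ is
$$\cL v(z):=\e\,\PV\int_\R\frac{v(z+h)-v(z)}{|h|^{2+s}}\,dh .$$
This is a multiple of $-(-\partial_z^2)^{\sigma/2}$, with a factor that tends to $1$ as $\e\to0$. The usual bounds on the fractional heat kernel give, with $C$ independent of $s$,
\begin{equation}\label{heat}
\|e^{t\cL}f\|_{C^\beta}\le Ct^{-(\beta-\alpha)/\sigma}\|f\|_{C^\alpha}\qquad\text{for }0\le\alpha\le\beta\le3,\quad 0<t\le1 .
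\end{equation}

\subsection{Smooth solutions}
Short time existence in every dimension is due to~\cite{JL1}. We need regularity and continuous dependence up to $t=0$, so we include a short proof for curves. The chord-arc constant of a curve is the supremum of the ratio between intrinsic and Euclidean distance.

\begin{lemma}\label{exist}
Every smooth Jordan curve has a unique maximal evolution that is smooth up to $t=0$. On compact time intervals it depends continuously, in $C^2$, on the initial curve. It can be continued past a finite time if the length, its inverse, the curvature and the chord-arc constant remain bounded.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the length and $u:=\xi/\mathcal P$, so that $\theta+2\pi u$ is $1$-periodic. By~\eqref{Xt} and~\eqref{Hxi}, in the time variable $t'=\int\mathcal P^{-\sigma}dt$ the flow reads
$$
\theta_{t'}=\e\,\PV\int_{-1/2}^{1/2}\frac{\sin(\theta(u+h)-\theta(u))}{\big|\int_u^{u+h}e^{i\theta}\big|^{2+s}}\,dh+\theta_u\Big(u\int_0^1\hat H\theta_u-\int_0^u\hat H\theta_u\Big).
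$$
Here $\hat H=\mathcal P^sH$ is expressed in terms of $\theta$ by~\eqref{H}, again integrating over $|h|<1/2$. The length and the point $X(0,t)$ are recovered by quadrature. The right-hand side makes sense whether or not the curve closes up.

The squared chord is the integral of $\cos(\theta(u_1)-\theta(u_2))$ over $[u,u+h]^2$, hence it equals $h^2+O(h^4)$. So, once $\cL\theta$ is subtracted, all the integrands and their variations with respect to $\theta\in C^1$ are $O(|h|^{-s})$. The equation thus has the form $\theta_{t'}=\cL\theta+F(\theta)$, where $F$ is a smooth map into $C^0$, defined on the $C^1$ angles with finite chord-arc constant. Since $t^{-1/\sigma}$ is integrable, \eqref{heat} and the contraction principle give a unique $C^1$ solution, for a time depending only on $s$, $\|\theta_u\|_\infty$ and the chord-arc constant. The solution map is smooth and commutes with the translations in $u$, so it preserves $C^\infty$ regularity.

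Finally, let $\Delta:=\int_0^1e^{i\theta}du$. Its time derivative is a locally Lipschitz function of $\theta\in C^2$. This function vanishes when $\Delta=0$, since then the equation is induced by a vector field on a closed curve. As $\theta\mapsto\Delta$ is a submersion, we get $|\Delta_{t'}|\le C|\Delta|$, and closed curves stay closed.
\end{proof}

\subsection{A linear estimate}
The next result is uniform as $s\to1$. We fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$.

\begin{lemma}\label{lin}
Let $t_1\le1$ and let $v$ be smooth on $[-1,1]\times[0,t_1]$, with $|v|\le C_0$. Assume that, for $|z|\le3/4$,
$$
v_t=\e\,\PV\int_{-1}^1\frac{v(z')-v(z)}{|z'-z|^{2+s}}\,dz'+\beta v_z+F,\qquad |\beta|+|\beta_z|+|F|\le C_0 .
$$
Then $w:=\zeta v-e^{t\cL}(\zeta v(\cdot,0))$ satisfies
\begin{equation}\label{hol}
|w(z,t)-w(z',t')|\le C\big(|z-z'|^{2/3}+|t-t'|^{1/3}\big).
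\end{equation}
If moreover $t_1=1$ or $\|v(\cdot,0)\|_{C^2}\le C_0$, then $\|v(\cdot,t_1)\|_{C^{3/2}([-1/4,1/4])}\le C$. The constant $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We extend $v$ by zero. Since $\zeta(z+h)-\zeta(z)=h\zeta'(z+h)+O(h^2)$, we have
$$
\cL(\zeta v)-\zeta\cL v=\e\,\PV\int_{-1}^1\frac{h\,(\zeta'v)(z+h)}{|h|^{2+s}}\,dh+O(1)=\partial_z\big(q*(\zeta'v)\big)+O(1),
$$
where $q(h):=\frac\e s(|h|^{-s}-1)_+$ has integral $2$. Therefore
$$
(\zeta v)_t=\cL(\zeta v)+\partial_zB+O(1),\qquad B:=\beta\zeta v-q*(\zeta'v).
$$
As $B$ is bounded and $\sigma>5/3$, Duhamel's formula and~\eqref{heat} bound $w(\cdot,t)$ in $C^{2/3}$. Restarting the formula at time $t'<t$, we bound $|w(z,t)-w(z,t')|$ by $C(t-t')^{2/(3\sigma)}+C(t-t')^{1-1/\sigma}$. This proves~\eqref{hol}.

In particular $v$ is bounded in $C^{2/3}([-\frac12,\frac12])$, for $t\ge1/2$ under the first additional assumption and for $t\ge0$ under the second. We repeat the argument from that time on, with a cutoff supported in $(-\frac12,\frac12)$. Now $B$ is bounded in $C^{2/3}$, and the $C^{3/2}$ bound follows because $\sigma>11/6$.
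\end{proof}

\section{A model for the neck}\label{S3}

In this section we study the profile of a balanced neck and use it to define a family of initial curves.

\subsection{The profile}
Let $g$ be the even solution of
$$g''=1/g,\qquad g(0)=1 .$$
For $z\ge0$ we have $g'=\sqrt{2\log g}$. Hence $g(z)/z\to\infty$ and $g\le C(1+z)^{5/4}$. We set
$$c_0:=\inf_{z\ge0}\frac{g(z)}{1+z}\in(0,1],\qquad Z:=zg'-g .$$
Then $Z(0)=-1$, $Z'=z/g$ and $Z''+g^{-2}Z=0$. It follows that $Z\ge cz^{3/4}$ for large $z$, and that
\begin{equation}\label{gz}
g\ge z\,(g'-1/c_0)\qquad\text{for }z\ge0 .
\end{equation}
The potential $g^{-2}$ is positive and tends to zero at infinity. So there are $\lambda>0$ and an even positive ground state $\psi$ with
$$\psi''+g^{-2}\psi=\lambda\psi,\qquad\psi(0)=1,\qquad \lim_{z\to+\infty}\psi'/\psi=-\sqrt\lambda .$$
We put $C_*:=\sup_{z\ge0}(1+z)\psi(z)$ and $\eta:=1/(4C_*)$.

\begin{lemma}\label{liou}
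Let $v$ be a solution of $v_\tau=v_{zz}+g^{-2}v$ in $\R\times(-\infty,0]$, even in $z$, with $|v|\le C(1+|z|)^{1/2}$. Then $v$ is a constant multiple of $e^{\lambda\tau}\psi(z)$.
\end{lemma}

\begin{proof}
We use the classical Darboux transformation. The function $W:=\psi v_z-\psi'v$ is odd and satisfies $W_z=\psi(v_\tau-\lambda v)$, whence
\begin{equation}\label{W}
W_\tau=W_{zz}-2\frac{\psi'}\psi W_z+\lambda W .
\end{equation}
By interior estimates, $|W|\le C\psi\min\{z,z^{1/2}\}$ for $z\ge0$.

In the same way $\bar W:=\psi Z'-\psi'Z$ is a stationary solution of~\eqref{W}, and $\bar W'=-\lambda\psi Z$. It vanishes at $0$ and at infinity, and it first increases and then decreases, so it is positive on $(0,\infty)$. Also $\bar W'(0)=\lambda$, and $\bar W\ge c\psi z^{3/4}$ for large $z$. Thus $m:=\sup_{z>0,\,\tau\le0}W/\bar W$ is finite, and $W/\bar W\to0$ as $z\to\infty$, uniformly in~$\tau$.

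Suppose that $m>0$. Translating in time along a maximizing sequence, we find in the limit a solution $\tilde W\le m\bar W$ of~\eqref{W} that at time $0$ either touches $m\bar W$ at some $z>0$ or has the same slope at $z=0$. By the strong maximum principle and Hopf's lemma, $\tilde W\equiv m\bar W$, which contradicts the bound on $W$. So $W\le0$, and the same argument for $-v$ gives $W\equiv0$. Hence $v/\psi$ depends only on $\tau$, and the claim follows.
\end{proof}

\subsection{The initial curves}
From now on our curves are symmetric with respect to both axes, a property preserved by the flow thanks to Lemma~\ref{exist}. We denote the length by $4L$ and take $X(0)=(0,a)$ with $a>0$, so that $\xi\in[0,L]$ describes the part in the first quadrant. The length of the neck and the natural scale at a point are
$$\ell:=a/\sqrt\e,\qquad \rho:=\ell+\xi\quad\text{for }0\le\xi\le L ,$$
and we extend $\rho$ to $\Gamma$ by symmetry.

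We fix a smooth embedded arc $X_*:[0,L_*]\to\R^2$, parameterized by arclength, with $X_*(\xi)=\xi(\cos\frac\pi3,\sin\frac\pi3)$ for $\xi\le3$. We ask that it end on the positive $x$-axis with a vertical segment, and that it lie in the open first quadrant except for its endpoints. Its reflections form a figure eight. Let $k_*$ be the maximum of the absolute value of its curvature, and let $\Lambda:=8(k_*+1)$.

We also fix a smooth, odd, nondecreasing $\Phi$ with $\Phi(u)=u$ on $[0,\frac12]$ and $\Phi=\sin\frac\pi3$ on $[1,\infty)$. We define $\ell_0$ by $\sqrt\e\,g'(\e^2/\ell_0)=1$, so that $\ell_0$ is exponentially small in $1/\e$. Given a parameter $p\in[-2\eta,2\eta]$, for $0\le\xi\le1$ and $z=\xi/\ell_0$ we set
\begin{equation}\label{y0}
y(\xi):=\sqrt\e\,\ell_0\Big(1-\frac{p\,\e^{1/4}}{2^{3/2}\lambda}\,\psi(z)\zeta(\e z)\Big)+\ell_0\int_0^z\Phi(\sqrt\e\,g'),\qquad
x(\xi):=\int_0^\xi\sqrt{1-y_\xi^2}.
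\end{equation}
On $[\e^2,1]$ this arc differs from $X_*$ by a constant vector of size $O(\e^2)$. We cut off this vector smoothly on $[1,2]$, continue along $X_*$, reparameterize by arclength and reflect. For small $\e$ we obtain a smooth Jordan curve $\Gamma^p_0$, with $\ell=\ell_0(1+O(\e^{1/4}))$.

Where $\sqrt\e g'\le1/2$, the function $y$ is a small perturbation of $\sqrt\e\,\ell_0\,g(z)$. Where $\sqrt\e g'\ge1/2$, we deduce from~\eqref{gz} that $g\ge z/(4\sqrt\e)$, and so
\begin{equation}\label{y1}
y\ge\xi/4\qquad\text{and}\qquad |y_{\xi\xi}|\le C\e/\xi .
\end{equation}
Using also $g\ge c_0(1+z)$ and $|g'''|\le C(1+z)^{-2}$, we find that $\Gamma_0^p$ satisfies
\begin{equation}\label{init}
\begin{gathered}
\rho|k|\le M_0(\sqrt\e+\rho),\qquad \rho^2|k_\xi|\le M_0,\\
|\theta|\le\pi/3\quad\text{and}\quad y\ge \tfrac12c_0\sqrt\e\,\rho\quad\text{for }0\le\xi\le1,
\end{gathered}
\end{equation}
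with $M_0$ independent of $\e$ and $p$. We fix
$$M:=2\big(M_0+17/c_0+\Lambda(L_*+2)\big).$$

In what follows $\e$ is small. The constants $C$ and $c$, and the symbols $O(\cdot)$ and $o(\cdot)$ (as $\e\to0$), may depend on the objects just fixed, but are uniform in $\e$, $p$, $\xi$ and $t$. Constants that depend on $s$ are written $C_s$ and $c_s$.

\section{Estimates for trapped solutions}\label{S4}

In this section we describe the evolution of $\Gamma_0^p$ as long as $H$ is controlled by the weight
$$
N(\rho,t):=\frac{A\,\rho^{1/2}}{(\rho+R(t))^{s+1/2}}+\Lambda\rho^{1/2},\qquad\text{where } A:=\e^{3/4},\quad R(t):=(\ell_0^\sigma+t)^{1/\sigma}.
$$
The point of this choice of $A$ is that $\e\ll A\ll\sqrt\e$. We observe that
\begin{equation}\label{mono}
N\text{ decreases in }t,\qquad \rho^{-1/2}N\text{ decreases in }\rho,\qquad \rho^sN\text{ increases in }\rho,
\end{equation}
and that $\rho^sN\le2A$ for $\rho\le2\e$. We say that the solution is \emph{trapped} on $[0,t_1]$ if it is smooth there and, at each time,
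\begin{align}
&R<\e^2,\qquad \ell<\e,\qquad L<L_*+1,\label{B1}\\
&|\theta|<5\pi/12\quad\text{and}\quad y>\tfrac14c_0\sqrt\e\,\rho\qquad\text{for }0\le\xi\le1,\label{B2}\\
&\rho|k|<M(\sqrt\e+\rho),\label{B3}\\
&|H|<N(\rho,t).\label{B4}
\end{align}
All the statements of this section concern trapped solutions.

\subsection{Estimates for local quantities}
We first check that the curve moves slowly at every scale.

\begin{lemma}\label{slow}
For $|\xi|\le2L_*$ we have $|H|+|b|\le CAR^{-s}$ and, if $t'\le t$,
\begin{equation}\label{sl}
|X(\xi,t)-X(\xi,t')|+|L(t)-L(t')|+\sqrt\e\,|\ell(t)-\ell(t')|+\int_{t'}^t\sup|b|\le CA(t-t')^{1/\sigma}.
\end{equation}
Moreover $\ell\le2R$, and
\begin{equation}\label{tan}
|X_\xi(\xi,t)-X_\xi(\xi,0)|\le C\sqrt A\qquad\text{for }R(t)\le\xi\le L .
\end{equation}
\end{lemma}

\begin{proof}
Since $R<\e^2$, we have $AR^{-s}\ge1$, and so $N\le CAR^{-s}$. Also $\rho|k|\le C$, which gives
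$$|b|\le C\int_0^{L_*+2}N\,\frac{d\rho}\rho\le CAR^{-s}.$$
Now $R^{-s}\le t^{-s/\sigma}$, and the integral of this function over $[t',t]$ is at most $\sigma(t-t')^{1/\sigma}$. Since $\sqrt\e\,\ell'=-H(0,t)$ and $L'=-b(L,t)$, estimate~\eqref{sl} follows from~\eqref{Xt}. In particular $\ell(t)\le\ell(0)+C\e^{1/4}R\le2R$.

If $\xi\ge R$, on the interval $[\xi,\xi+\sqrt A\,\xi]$ the function $X(\cdot,t)-X(\cdot,0)$ is bounded by $CA\xi$ and its second derivative by $C/\xi$. This gives~\eqref{tan} by interpolation.
\end{proof}

Consequently, on $[\e^2,L]$ the curve is $o(1)$-close in $C^1$ to the fixed figure eight, and
\begin{equation}\label{wedge}
y\ge\rho/2\qquad\text{for }\e\le\xi\le1 .
\end{equation}
Given $P=X(\xi)$ with $0\le\xi\le L$, we let
$$\gamma_P:=\{X(\xi+h):\ |h|\le c_1\rho(P)\},$$
where $c_1\in(0,\frac14]$ is fixed so small that $\theta$ varies by at most $1/10$ on $\gamma_P$. If $\xi\le\e$, we denote by $\bar\gamma_P$ the reflection of $\gamma_P$ in the $x$-axis. Otherwise we set $\bar\gamma_P:=\varnothing$.

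\begin{lemma}\label{sep}
If $Q\in\bar\gamma_P$ is the reflection of $X(\xi+h)$, then $|P-Q|\ge c(y(\xi)+|h|)$. If $Q\in\Gamma\setminus(\gamma_P\cup\bar\gamma_P)$, then $|P-Q|\ge c(\rho(P)+\rho(Q))$.
\end{lemma}

\begin{proof}
Assume first that $\xi\le1$ and that $Q$ is $X(\xi+h)$ or its reflection, with $|\xi+h|\le1$. By~\eqref{B2} we have $|P-Q|\ge|h|/4$, and in the reflected case also $|P-Q|\ge y(\xi)$. This proves the first claim. As $\rho(Q)\le\rho(P)+|h|$, it also proves the second when $|h|>c_1\rho(P)$. If $|h|\le c_1\rho(P)$, the second claim only concerns reflected points with $\xi>\e$, and it follows from~\eqref{wedge}.

In the remaining cases one of the two points is at a definite distance from the origin. The claim then follows from the closeness of $\Gamma$ to the figure eight, which has no other double point.
\end{proof}

\subsection{Estimates for non-local quantities}
According to Lemma~\ref{sep}, we split
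\begin{equation}\label{split}
Jv(P)=\e\,\PV\int_{|h|<c_1\rho}\frac{v(\xi+h)-v(\xi)}{|h|^{2+s}}\,dh+J_1v+J_2v+J_3v .
\end{equation}
Here $J_1$ is the rest of the contribution of $\gamma_P$, $J_2$ is the contribution of $\bar\gamma_P$, and $J_3$ is that of the remaining part of $\Gamma$.

Let $\delta:=\rho(P)\sup_{\gamma_P}|k|\le C(\sqrt\e+\rho)$. For $Q=X(\xi+h)\in\gamma_P$, both $1-\nu(P)\cdot\nu(Q)$ and $1-|P-Q|/|h|$ are $O(\delta^2h^2/\rho^2)$. Using also that $\e\le\e^{\sigma/2}$, we obtain
\begin{equation}\label{J12}
\rho^\sigma|J_1v|\le C\delta^2\sup_{\gamma_P}|v|,\qquad
\rho^\sigma|J_2v|\le C\Big(\frac{\sqrt\e\,\rho}{y}\Big)^\sigma\sup_{\gamma_P\cup\bar\gamma_P}|v| .
\end{equation}
Clearly $\rho^\sigma|J_3\nu|\le C\e$. To estimate $J_3H$, we note that $N(\rho',t)/N(\rho,t)$ is at most $(\rho'/\rho)^{1/2}$ for $\rho'\ge\rho$, and at most $\min\{(\rho/\rho')^s,(1+\rho/R)^2\}$ for $\rho'\le\rho$. Hence
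\begin{equation}\label{J3}
\rho^\sigma|J_3H|\le C\e\rho^\sigma\int_0^\infty\frac{N(\rho',t)+N(\rho,t)}{(\rho+\rho')^{2+s}}\,d\rho'\le CN(\rho,t)\min\Big\{1,\ \e\Big(1+\frac\rho R\Big)^2\Big\}.
\end{equation}

\begin{lemma}\label{reg}
Let $P=X(\xi_0,t_0)$, $r:=\rho(P)$, $z_0:=\xi_0/r$ and $S:=t_0/r^\sigma$. At time $t_0$,
\begin{equation}\label{khol}
|k(\xi_0+h)-k(\xi_0)|\le Cr^{-3/2}|h|^{1/2}\qquad\text{for }|h|\le c_1r .
\end{equation}
Moreover, there is $c_2>0$ such that the function
\begin{equation}\label{resc}
v(z,\tau):=\frac{H(rz,\,t_0+r^\sigma\tau)}{N(r,t_0)},\qquad -S\le\tau\le0,
\end{equation}
has the following properties.
\begin{enumerate}
\item On $\{|z-z_0|\le c_2,\ \tau\ge-c_2\}$ it has a modulus of continuity which is universal if $S\ge1$, and otherwise depends only on a modulus of continuity of $v(\cdot,-S)$ on $\{|z-z_0|\le c_1\}$.
\item If $S\le c_2$, then $|v(z_0,0)|\le\sup_{|z-z_0|\le c_1}|v(z,-S)|+CS^{1/3}$.
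\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1:=c_1r/2$, and consider the nonnegative times in $[t_0-r_1^\sigma,t_0]$. Let $\xi(t)$ solve $\xi'=-b(\xi,t)$ with $\xi(t_0)=\xi_0$. By~\eqref{sl}, $|\xi(t)-\xi(t')|\le CA|t-t'|^{1/\sigma}$ and $\rho(\xi(t),t)=(1+o(1))r$. Also $R(t_0)\le R(t)+r$, so that $N\le CN(r,t_0)$ at the points where $\rho$ is comparable to~$r$.

We write~\eqref{jac} in the variables $(\xi-\xi(t))/r_1$ and $t/r_1^\sigma$. The drift becomes $r_1^s(b(\xi,t)-b(\xi(t),t))$. It is bounded together with its derivative, because $b_\xi=-Hk$ and $\rho^\sigma|Hk|\le C$. By~\eqref{B2} and~\eqref{split}--\eqref{J3}, Lemma~\ref{lin} applies to $H/N(r,t_0)$ and to the components of $\nu$.

Claims (1) and (2) follow from~\eqref{hol}, \eqref{heat} and the fact that $e^{t\cL}$ is a convolution with a probability density. The $C^{3/2}$ estimate for $\nu$, whose initial values are controlled by~\eqref{init}, gives~\eqref{khol} after covering $\gamma_P$ by a bounded number of shorter arcs.
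\end{proof}

We can now compare $H$ with the classical curvature.

\begin{proposition}\label{expan}
We have
\begin{align}
\rho^sH&=-\rho k+O(\e)&&\text{for }\e<\xi\le L,\label{E0}\\
\rho^sH&=-\rho k+\frac{\e\rho}{y\cos\theta}+O(\e)&&\text{for }0\le\xi\le\e.\label{E1}
\end{align}
Moreover, for every fixed $\theta_0>0$, at the points with $0\le\xi\le\e$ and $\theta\ge\theta_0$,
\begin{equation}\label{E2}
\rho^sH=-\rho k+2\e\cot2\theta+o(\e).
\end{equation}
\end{proposition}

\begin{proof}
We split the integral in~\eqref{H}. For $Q=X(\xi+h)\in\gamma_P$, the geometric mean of~\eqref{khol} and of the bound $|k|\le\delta/\rho$ gives
$$
(Q-P)\cdot\nu(Q)=\int_0^h\sin\big(\theta(\xi+u)-\theta(\xi+h)\big)du=-\frac{k(\xi)h^2}2+O\Big(\delta^{1/2}\,\frac{|h|^{9/4}}{\rho^{5/4}}\Big).
$$
Since $\frac\e2\int_{|h|<c_1\rho}|h|^{-s}dh=(c_1\rho)^\e$, the contribution of $\gamma_P$ to $\rho^sH$ is
\begin{equation}\label{own}
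-\rho k+O(\e\delta^{1/2}).
\end{equation}
By Lemma~\ref{sep}, that of $\Gamma\setminus(\gamma_P\cup\bar\gamma_P)$ is at most $C\e\rho^s\int_0^\infty(\rho+\rho')^{-1-s}d\rho'\le C\e$ in absolute value. This proves~\eqref{E0}.

Let now $\xi\le\e$, so that $\delta\le C\sqrt\e$ and $c\sqrt\e\rho\le y\le\rho$. We replace $\bar\gamma_P$ by its tangent segment at the reflection of $P$. This moves the points by $O(\delta h^2/\rho)$ and the normals by $O(\delta|h|/\rho)$, and all the intermediate points are at distance at least $c(y+|h|)$ from $P$. So it changes $\rho^sH$ by at most
$$C\e\delta\rho^{s-1}\int_0^\rho(y+h)^{-s}dh\le C\e^{3/2}|\log\e| .$$
Extending the segment to a full line costs $O(\e)$. This line is at distance $2y\cos\theta$ from $P$, hence it contributes
$$
\frac\e s\Big(\frac{\rho}{2y\cos\theta}\Big)^s\int_\R\frac{du}{(1+u^2)^{1+s/2}}=\frac{\e\rho}{y\cos\theta}\big(1+O(\e|\log\e|)\big).
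$$
This proves~\eqref{E1}.

It suffices to check~\eqref{E2} along sequences with $\e\to0$ and $\theta(\xi)\to\alpha\in[\theta_0,\frac{5\pi}{12}]$. Recall that $\theta(0)=0$ and that $|k|\le2M\sqrt\e/\rho$ where $\rho\le\sqrt\e$. It follows that $\ell/\xi\to0$ and that $\theta(z\xi)\to\alpha$ for each $z>0$. Thus $\Gamma/\rho(P)$ converges to the four rays with angles $\pm\alpha$ and $\pi\pm\alpha$, and $P/\rho(P)\to(\cos\alpha,\sin\alpha)$.

By Lemma~\ref{sep} we can apply dominated convergence to the integral over $\Gamma\setminus\gamma_P$. The two rays collinear with the limit point do not contribute. Since
$$\int_0^\infty\frac{\sin\phi\,dz}{(1+z^2-2z\cos\phi)^{3/2}}=\cot\frac\phi2\qquad\text{for }0<\phi<\pi,$$
the other two give $\cot\alpha-\tan\alpha=2\cot2\alpha$. Together with~\eqref{own}, this proves~\eqref{E2}.
\end{proof}

\subsection{The shape of the curve}
Proposition~\ref{expan} turns~\eqref{B4} into differential inequalities along each curve. We set $Y(z):=y(\ell z)/a$.

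\begin{lemma}\label{neck}
As $\e\to0$ we have $Y\to g$ in $C^2_{\rm loc}(\R)$. For each $m\ge1$ there is $z_m\ge1$ such that, for $\e$ small depending on $m$,
$$Y(z)\ge mz\quad\text{and}\quad Y'(z)>0\qquad\text{for }z_m\le z\le\e/\ell .$$
\end{lemma}

\begin{proof}
Since $y_{\xi\xi}=k\cos\theta$, formulas~\eqref{E1} and~\eqref{B4} give $y_{\xi\xi}=\e/y+O(A/\rho)$. That is,
$$Y''=\frac1Y+O\Big(\frac{\e^{1/4}}{1+z}\Big)\quad\text{on }[0,\e/\ell],\qquad Y(0)=1,\quad Y'(0)=0 .$$
As $\ell\le2\e^2$, the first claim follows.

Let $q:=Y/z$, regarded as a function of $u:=\log z$. Then $\ddot q+\dot q\ge1/q-\omega$, with $\omega=C\e^{1/4}$. We choose $z_m$ such that $g(z_m)>(m+1)z_m$ and $Z(z_m)>0$. For small $\e$ we have $q>m+1$ and $\dot q>0$ at this point, and therefore $\dot q\ge-\omega$ from there on.

Suppose that $q$ goes from $m+1$ to $m$ on an interval $[u_1,u_2]$, staying between these values. There $\ddot q+\dot q\ge0$, so $\dot q\ge-\omega e^{u_1-u}$ and $q(u_2)\ge m+1-\omega$, a contradiction. Hence $q\ge m$ and $Y'=q+\dot q>0$.
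\end{proof}

\begin{lemma}\label{angle}
For $0\le\xi\le R$ we have $-C\sqrt\e\le\theta\le7\pi/24$. If in addition $\rho\ge e^{C/\e}\ell$, then $\theta\ge5\pi/24$.
\end{lemma}

\begin{proof}
The bound $\theta\ge-C\sqrt\e$ follows from Lemma~\ref{neck}, since $\sin\theta=\sqrt\e\,Y'$. As $\ell\le2R$, we deduce from~\eqref{B4} that
\begin{equation}\label{int}
\int_0^R\rho^{s-1}|H|\,d\xi\le CA .
\end{equation}
Where $\theta\ge\frac\pi4+\frac\pi{48}$, formula~\eqref{E2} gives $\theta_\xi\le\rho^{s-1}|H|$. Hence $\theta\le\frac\pi4+\frac\pi{48}+CA\le\frac{7\pi}{24}$.

We claim that $\theta_\xi\ge c\e/\rho-\rho^{s-1}|H|$ where $\theta\le\frac\pi4-\frac\pi{48}$. Indeed, by~\eqref{B3},
$$|y-a-\xi\sin\theta|\le\int_0^\xi\xi'|k(\xi')|\,d\xi'\le C\sqrt\e\,\xi,$$
so that $y\le(|\theta|+C\sqrt\e)\rho$. Thus the claim follows from~\eqref{E1} if $\theta$ is below a small fixed $\theta_0$, and from~\eqref{E2} otherwise. By the claim and~\eqref{int}, $\theta$ reaches $\frac\pi4-\frac\pi{48}$ before $\log(\rho/\ell)$ exceeds $C/\e$, and afterwards it cannot fall below this value by more than $CA$.
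\end{proof}

\begin{corollary}\label{impr}
Conditions~\eqref{B1}--\eqref{B3} hold in the improved form
\begin{gather*}
R\le\e^2/2,\qquad\ell\le\e^2,\qquad L=L_*+o(1),\qquad\rho|k|\le\tfrac12M(\sqrt\e+\rho),\\
|\theta|\le\tfrac\pi3+o(1)\quad\text{and}\quad y\ge\tfrac12c_0\sqrt\e\,\rho\qquad\text{for }0\le\xi\le1 .
\end{gather*}
\end{corollary}

\begin{proof}
By~\eqref{y0} and~\eqref{y1}, $\theta(\cdot,0)=\frac\pi3+o(1)$ on $[\e^2/2,\e^2]$. If $R\ge\e^2/2$, then~\eqref{tan} gives $\theta(R,t)=\frac\pi3+o(1)$, against Lemma~\ref{angle}. The bounds on $\ell$ and $L$ follow from Lemma~\ref{slow}, and the bound on $\theta$ from Lemma~\ref{angle}, \eqref{tan} and~\eqref{init}. The bound on $y$ follows from Lemma~\ref{neck} with $m=1$ and from~\eqref{wedge}.

Finally, since $4/\cos\frac{5\pi}{12}<16$, formulas~\eqref{E0}, \eqref{E1}, \eqref{B2} and~\eqref{B4} give
$$\rho|k|\le A+\Lambda\rho^{s+1/2}+\frac{16}{c_0}\sqrt\e+C\e\le\frac{17}{c_0}\sqrt\e+\Lambda(L_*+2)\rho ,$$
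and we conclude by the choice of $M$.
\end{proof}

\section{Preservation of the bound on the fractional mean curvature}\label{S5}

In this section we show that~\eqref{B4} can only be lost through the unstable mode $\psi$, whose size we measure by
$$\mu(t):=\frac{H(0,t)}{N(\ell(t),t)} .$$
Notice that, by~\eqref{mono},
\begin{equation}\label{psiN}
N(\ell,t)\,\psi(\xi/\ell)\le(1+\xi/\ell)\,\psi(\xi/\ell)\,N(\rho,t)\le C_*N(\rho,t).
\end{equation}

\begin{lemma}\label{start}
At $t=0$ we have
$$H=pN(\ell,0)\psi(\xi/\ell)+o(N)\quad\text{for }0\le\xi\le\e,\qquad |H|\le N/4\quad\text{for }\e<\xi\le L .$$
In particular $\mu(0)=p+o(1)$, and~\eqref{B1}--\eqref{B4} hold at $t=0$ for every $p\in[-2\eta,2\eta]$.
\end{lemma}

\begin{proof}
By construction and~\eqref{init}, the curve $\Gamma^p_0$ satisfies~\eqref{B1}--\eqref{B3}, Lemma~\ref{sep} and~\eqref{khol}. This is all that the proof of Proposition~\ref{expan} requires. We also have $A\rho^{-s}\le CN(\rho,0)$, and so $\e\rho^{-s}=o(N)$.

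For $\xi>\e$ the claim follows from~\eqref{E0}, since $k=0$ on $[\e,1]$ and $|k|\le\Lambda/8$ on $[1,L]$. For $\xi\le\e$ we use~\eqref{y0} and the equations of $g$ and $\psi$ where $\sqrt\e g'\le1/2$, and~\eqref{y1} elsewhere. We find that
$$
y_{\xi\xi}-\frac\e y=-\frac{pA}{2^{3/2}\ell_0}\,\psi(\xi/\ell_0)+O(\e/\rho).
$$
By~\eqref{E1} and the exponential decay of $\psi$, this gives $H=2^{-3/2}pA\ell_0^{-s}\psi(\xi/\ell)+o(A\rho^{-s})$. The claim follows, since $N(\ell,0)=(2^{-3/2}+o(1))A\ell_0^{-s}$. Finally, \eqref{B4} follows from~\eqref{psiN} and $2\eta C_*=1/2$.
\end{proof}

\begin{proposition}\label{key}
Let $\e$ be small and let the solution be trapped on $[0,t]$. Then
\begin{equation}\label{K1}
|H(\xi,t)-H(0,t)\psi(\xi/\ell(t))|\le\tfrac12N(\rho,t)\qquad\text{for }0\le\xi\le L .
\end{equation}
Moreover, if $0\le t'\le t$ and $t-t'\le2\ell(t)^\sigma$, then
\begin{equation}\label{K2}
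H(0,t)=e^{\lambda(t-t')/\ell(t)^\sigma}H(0,t')+o\big(N(\ell(t),t)\big).
\end{equation}
\end{proposition}

\begin{proof}
We take sequences $\e_j\to0$, $p_j$, $t_j$, $t_j'$ and $\xi_j$, and we show that the claims hold along a subsequence. For~\eqref{K2} we may take $\xi_j=0$. Let $\ell_j:=\ell(t_j)$. If $\xi_j/\ell_j$ is bounded we put $r_j:=\ell_j$, and if $\xi_j/\ell_j\to\infty$ we put $r_j:=\ell_j+\xi_j$. We define $v_j$ by~\eqref{resc} with $r=r_j$ and $t_0=t_j$, and we may assume that $S_j:=t_j/r_j^\sigma\to S\in[0,\infty]$. By~\eqref{sl}, for bounded $\tau\in[-S_j,0]$,
\begin{equation}\label{ell}
\ell(t_j+r_j^\sigma\tau)=\ell_j+o(r_j).
\end{equation}
In particular $R(t_j)\le C(S)\,r_j$ if $S<\infty$. If instead $S=\infty$, then $R(t_j)/r_j\to\infty$ and $R(t_j+r_j^\sigma\tau)/R(t_j)\to1$.

\medskip
\emph{Case 1: $\xi_j/\ell_j$ is bounded.} If $S<\infty$, Lemma~\ref{start} shows that a subsequence of $v_j(\cdot,-S_j)$ converges locally uniformly to a multiple of $\psi$. In this case we extend $v_j$ to $\tau<-S_j$ as $e^{\lambda(\tau+S_j)}v_j(\cdot,-S_j)$. Whatever the value of $S$, Lemma~\ref{reg} gives a subsequence that converges locally uniformly on $\R\times(-\infty,0]$ to a function $v$, even in $z$. By~\eqref{B4} and the remarks above on $R$, the function $v/(1+|z|)^{1/2}$ is bounded.

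We pass to the limit in~\eqref{jac}, in the sense of distributions for $\tau>-S$, using~\eqref{split}. Up to an error $O(\e)$, the first term in~\eqref{split} can be truncated at a fixed radius in the variable $z$. It can then be moved onto the test function, and it converges to $v_{zz}$. The rescaled drift and its derivative tend to zero, by Lemma~\ref{slow} and since $\rho^\sigma|Hk|\le CA$ here. The terms $J_1$ and $J_3$ vanish in the limit by~\eqref{J12} and~\eqref{J3}.

As for $J_2$, by Lemma~\ref{neck} the slopes are $O(\sqrt\e)$ on compact sets. So on $\bar\gamma_P$ we have $\nu(P)\cdot\nu(Q)\to-1$ and $|P-Q|^2=(1+o(1))(h^2+4y^2)$. The kernel concentrates at the scale $y=o(r_j)$, and $H$ is invariant under reflection. Since
$$
\e r_j^\sigma\int_{|h|<c_1\rho}\frac{dh}{(h^2+4y^2)^{1+s/2}}=\frac{(2+o(1))\,\e^{1-\sigma/2}}{(2g)^\sigma}\longrightarrow\frac1{2g^2},
$$
the rescaled $J_2H$ converges to $v/g^2$.

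Thus $v_\tau=v_{zz}+g^{-2}v$ for $\tau>-S$. If $S<\infty$, the same equation holds for $\tau<-S$ by construction, and across $\tau=-S$ because $v$ is continuous. By Lemma~\ref{liou}, $v=v(0,0)e^{\lambda\tau}\psi$. This gives~\eqref{K2}, and also~\eqref{K1} at $\xi_j$.

\medskip
In the other two cases $\xi_j/\ell_j\to\infty$. Then $\xi_j/r_j\to1$, and $H(0,t_j)\psi(\xi_j/\ell_j)=o(N(r_j,t_j))$ by~\eqref{psiN}. So it suffices to prove that $\limsup|v_j(\xi_j/r_j,0)|<1/2$.

\medskip
\emph{Case 2: $\xi_j/\ell_j\to\infty$ and $S>0$.} Here $r_j=O(\e_j^2)$ by~\eqref{B1}. If $S<\infty$, then $v_j(\cdot,-S_j)\to0$ locally uniformly in $z>0$, by Lemma~\ref{start} and~\eqref{ell}. By Lemma~\ref{reg}, a subsequence converges to a continuous function $v$ on $\{z>0,\ -S<\tau\le0\}$, which tends to zero as $\tau\to-S$ if $S$ is finite. We pass to the limit as before. This time $J_2$ vanishes as well, by~\eqref{J12}, because $y/(\sqrt\e\rho)\to\infty$ by Lemma~\ref{neck} and~\eqref{ell}. So $v_\tau=v_{zz}$.

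If $S=\infty$, then~\eqref{B4} gives $|v|\le z^{1/2}$. The odd extension of $v$ is an ancient solution of the heat equation with sublinear growth, hence $v\equiv0$.

If $S<\infty$, the second summand of $N$ is negligible at the scale $r_j$, and~\eqref{B4} gives
$$|v(z,\tau)|\le C(S)\,z^{1/2}\big(z+\sqrt{\tau+S}\big)^{-3/2}\le C(S)/z .$$
So, for $-S<\tau<-S/2$, the value $v(1,0)$ is the integral of $v(\cdot,\tau)$ against the Dirichlet heat kernel of the half-line, which is bounded by a multiple of $ze^{-cz^2}$. Letting $\tau\to-S$, dominated convergence gives $v(1,0)=0$.

\medskip
\emph{Case 3: $\xi_j/\ell_j\to\infty$ and $S=0$.} By~\eqref{ell} we have $R(t_j)=o(r_j)$. Since $c_1\le1/4$, it follows from~\eqref{mono} that $N(\rho,0)\le\frac32N(r_j,t_j)$ for $|\xi-\xi_j|\le c_1r_j$. By Lemma~\ref{start}, $|H(\cdot,0)|\le N/4$ there. Hence Lemma~\ref{reg}(2) gives $|v_j(\xi_j/r_j,0)|\le\frac38+o(1)$.
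\end{proof}

\begin{corollary}\label{shoot}
For every small $\e$ there is $p\in[-2\eta,2\eta]$ such that the evolution of $\Gamma^p_0$ satisfies $|H|\le\frac34N$ on every interval $[0,t]$ on which it is trapped.
\end{corollary}

\begin{proof}
Let $I_\pm$ be the set of those $p$ for which there is $t\ge0$ such that the solution is trapped on $[0,t]$ and $\pm\mu(t)>\eta$. These sets are relatively open by Lemma~\ref{exist}, and $\pm2\eta\in I_\pm$ by Lemma~\ref{start}.

We claim that they are disjoint. Suppose that $\mu(t')\ge\eta$ and that the solution is trapped up to a time $t\in[t',t'+\ell(t')^\sigma]$. By~\eqref{sl} we have $\ell(t)=(1+o(1))\ell(t')$. So~\eqref{K2} and~\eqref{mono} give
$$\mu(t)\ge\eta\,e^{\lambda(t-t')/\ell(t')^\sigma}-o(1).$$
Hence $\mu(t)>0$, and $\mu(t)\ge\eta$ if $t=t'+\ell(t')^\sigma$. Since $\ell$ is bounded below on compact intervals of smoothness, we can iterate, and $\mu$ stays positive as long as the solution is trapped. The same holds with the opposite sign, which proves the claim.

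By connectedness, some $p$ belongs to neither set. For this value $|\mu|\le\eta$ as long as the solution is trapped, and~\eqref{K1} and~\eqref{psiN} give $|H|\le(\frac12+C_*\eta)N=\frac34N$.
\end{proof}

\section{Singularities with bounded fractional mean curvature}\label{S6}

In this section we answer the first question of the Introduction.

\begin{theorem}\label{T1}
There is $s_0\in(0,1)$ with the following property. For each $s\in(s_0,1)$ there is a bounded open set $E_0\subset\R^2$, whose boundary is a $C^\infty$ Jordan curve, such that the smooth solution of~\eqref{flow} has a finite maximal time $T$, and:
\begin{enumerate}
\item $|H_s(P,E_t)|\le C_s|P|^{1/2}$ for all $t<T$ and $P\in\partial E_t$. In particular, $H_s$ is uniformly bounded on $[0,T)$.
\item $\max_{\partial E_t}|k|\ge c_s(T-t)^{-2}$ for all $t<T$.
\item As $t\to T$, the curves $\partial E_t$ converge uniformly, and in $C^2$ away from the origin, to a closed curve whose only double point is the origin. Near this point the limit is $\{|x_2|=f(x_1)\}$, with $\frac34|x_1|\le f(x_1)\le\frac43|x_1|$.
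\end{enumerate}
\end{theorem}

\begin{proof}
We fix a small $\e$ and take $\partial E_0:=\Gamma^p_0$, with $p$ given by Corollary~\ref{shoot}. Let $T$ be the supremum of the times $t$ such that the solution is trapped on $[0,t]$. Then $T>0$ by Lemmas~\ref{exist} and~\ref{start}, and $T\le\e^{2\sigma}$ by~\eqref{B1}.

By Corollaries~\ref{impr} and~\ref{shoot}, all of~\eqref{B1}--\eqref{B4} hold on $[0,T)$ with a definite margin. If the solution were smooth beyond $T$, it would remain trapped for a longer time. So $T$ is the maximal time.

By~\eqref{sl}, $X(\cdot,t)$, $L(t)$ and $\ell(t)$ converge as $t\to T$. If the limit of $\ell$ were positive, then~\eqref{B2}, \eqref{B3} and Lemma~\ref{sep} would bound the curvature and the chord-arc constant, and Lemma~\ref{exist} would continue the solution. Hence $\ell(t)\to0$.

Since $R\ge\ell_0$, we have $|H|\le N\le C_s\rho^{1/2}$. Also $|P|\ge c\sqrt\e\,\rho(P)$, by~\eqref{B2} and the closeness to the figure eight. This proves (1).

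In particular $|\ell'|=|H(0,t)|/\sqrt\e\le C_s\ell^{1/2}$, so that $\ell\le C_s(T-t)^2$. By Lemma~\ref{neck}, $k(0,t)=\sqrt\e\,Y''(0)/\ell\ge\sqrt\e/(2\ell)$, and (2) follows.

The $C^2$ convergence away from the origin follows from~\eqref{B3} and~\eqref{khol}, and the limit is embedded there by~\eqref{B2} and Lemma~\ref{sep}. In a fixed neighborhood of the origin $E_t=\{|x_2|<f(x_1,t)\}$, with $f$ even and uniformly Lipschitz in $x_1$, by~\eqref{B2}. Since $\ell\to0$, the limit curve passes through the origin and, by Lemma~\ref{angle}, satisfies $\frac{5\pi}{24}\le\theta\le\frac{7\pi}{24}$ for $0<\xi<R(T)$. As $\tan\frac{5\pi}{24}>\frac34$, this proves (3).
\end{proof}

\begin{remark}
The fractional mean curvature of $E_t\times\R^{n-2}$ is a constant multiple of that of $E_t$. So Theorem~\ref{T1} gives cylindrical singular solutions with bounded $H_s$ in every dimension. We make no claim about compact hypersurfaces of $\R^n$ for $n\ge3$.
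\end{remark}

\section{Fattening}\label{S7}

In this section we follow the same solution past the singular time. Let $u_0$ be a Lipschitz function, constant outside a compact set, positive in $E_0$ and negative outside $\overline{E_0}$. By~\cite{I,CMP}, the equation
$$u_t+|\nabla u|\,H\big(P,\{u(\cdot,t)\ge u(P,t)\}\big)=0$$
has a unique bounded, uniformly continuous viscosity solution with initial datum $u_0$. The set $\Sigma_t:=\{u(\cdot,t)=0\}$ depends only on $E_0$ and is called the level set flow of $\partial E_0$. It \emph{fattens} if it has nonempty interior, in which case $\{u>0\}$ and $\{u\ge0\}$ are two essentially different weak evolutions.

We use the comparison with smooth barriers in the following standard form, see~\cite{CMP} and the appendix of~\cite{CDNV}. Let $F_t$, for $t\in[t_0,t_1]$, be a smooth family of closed sets with compact smooth boundaries, whose outer normal velocity is strictly less than $-H(\cdot,F_t)$. Then, for every $m\in\R$,
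\begin{equation}\label{bar}
u(\cdot,t_0)>m\ \text{ on }F_{t_0}\qquad\Longrightarrow\qquad u(\cdot,t)\ge m\ \text{ on }F_t\quad\text{for all }t\in[t_0,t_1].
\end{equation}
The same holds for $-u$, which solves the same equation.

The fattening of the exact cross was proved in~\cite{CDNV}. We need a barrier that fits into a narrower sector.

\begin{lemma}\label{open}
Let $\e$ be small. Assume that $u(\cdot,T)\ge0$ on the intersection of $\{|x_2|\le|x_1|/2\}$ with a neighborhood of the origin. Then, for all sufficiently small $t>0$, we have $u(\cdot,T+t)\ge0$ on the disc of radius $ct^{1/\sigma}$ centered at the origin.
\end{lemma}

\begin{proof}
We fix a smooth even function $\varphi_0$ with $\varphi_0''>0$ on $(-1,1)$ and $\varphi_0(z)=|z|/2$ for $|z|\ge1$. We set $c_3:=\varphi_0(0)/2$ and $\varphi:=\varphi_0-c_3$, so that $\varphi\ge c_3>0$. Let
$$\kappa:=\frac{\varphi''}{(1+\varphi'^2)^{3/2}},\qquad\omega:=\frac{\varphi-z\varphi'}{(1+\varphi'^2)^{1/2}} .$$
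For $|z|\ge1$ we have $\kappa=0$ and $\omega=-c_4$, where $c_4:=2c_3/\sqrt5$. The set $\{\omega\ge-c_4/2\}$ is compactly contained in $(-1,1)$, where $\kappa>0$. So there are constants $c_5,c_6>0$ such that
\begin{equation}\label{marg}
\kappa-c_5\,\omega\ge c_6\qquad\text{on }\R .
\end{equation}

We also fix a compact convex set $G\subset\{|x_2|\le x_1/2\}$ that coincides with this sector in $\{x_1\le2\}$ and has smooth boundary away from the origin. We choose $d>0$ so small that $u(\cdot,T)\ge0$ on $G_d:=dG\cup(-dG)$. For $0<r\le\e d$, let $F(r)$ be the set that equals
$$\{|x_2|\le r\varphi(x_1/r)\}\ \text{ for }|x_1|\le d,\qquad \{\operatorname{dist}(\cdot,\R^2\setminus G_d)\ge c_4r\}\ \text{ for }|x_1|\ge d .$$
The two descriptions agree near $|x_1|=d$. So $F(r)$ is smooth and compact. It contains the disc of radius $c_3r$ centered at the origin, and it tends to $G_d$ in the Hausdorff distance as $r\to0$.

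On $\partial F(r)$ we have $r|k|+r^2|k_\xi|\le C$. Each boundary point is at distance at least $cr$ from the part of the boundary outside the arc of length $r$ centered at it. Moreover $\partial F(r)$ consists of four convex arcs, so its length in any disc is bounded by a multiple of the radius. The computation leading to~\eqref{E0} therefore gives $r^sH=-rk+O(\e)$. Here $rk=\kappa(x_1/r)$ for $|x_1|\le d$, and $|rk|\le Cr/d\le C\e$ elsewhere.

Let $r(t):=(\sigma c_5t)^{1/\sigma}$, so that $r'=c_5r^{-s}$. The outer normal velocity of $F(r(t))$ is $V=c_5r^{-s}\omega(x_1/r)$. By~\eqref{marg},
$$r^s(V+H)\le-c_6+C\e<0$$
as long as $r(t)\le\e d$. Given $m<0$, we have $u(\cdot,T)>m$ on $F(r(t_0))$ for all small $t_0>0$. Then~\eqref{bar} gives $u(\cdot,T+t)\ge m$ on $F(r(t_0+t))$. We conclude by letting $t_0\to0$ and then $m\to0$.
\end{proof}

\begin{theorem}\label{T2}
If $s_0$ is close enough to $1$, the level set flow of the curve in Theorem~\ref{T1} satisfies $\Sigma_t=\partial E_t$ for $t<T$, and
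$$\Sigma_t\supset\big\{|P|\le c(t-T)^{1/(1+s)}\big\}\qquad\text{for }T<t<T+c_s .$$
In particular, for every $s\in(s_0,1)$ there is a $C^\infty$ Jordan curve that fattens under the fractional mean curvature flow.
\end{theorem}

\begin{proof}
On a compact subinterval of $[0,T)$ the solution is smooth, so the fractional curvature of a nearby parallel curve differs from $H$ by at most a constant times the distance. Hence the inner parallel sets of $E_t$ and of its complement at distance $\delta e^{Kt}$ are admissible in~\eqref{bar}, for $K$ large and $\delta$ small. Letting $\delta\to0$, we see that for $t<T$ the function $u(\cdot,t)$ is positive in $E_t$ and negative outside $\overline{E_t}$. This is the first claim.

By Theorem~\ref{T1}(3) and the continuity of $u$, near the origin we have
$$u(\cdot,T)\ge0\ \text{ on }\{|x_2|\le|x_1|/2\},\qquad u(\cdot,T)\le0\ \text{ on }\{|x_1|\le|x_2|/2\}.$$
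We apply Lemma~\ref{open} to $u$, and then to $-u$ with the two coordinates exchanged. It follows that $u(\cdot,T+t)$ vanishes on the disc of radius $ct^{1/\sigma}$ for all small $t>0$.
\end{proof}

\end{document}
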